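\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{On the Picard number of smooth double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study double covers of the plane branched along a smooth octic. Their Picard number is at most $38$, and it is not known whether this bound is attained. We show that a pencil with octahedral symmetry contains infinitely many surfaces of Picard number at least $37$. We give one of them by an equation over $\QQ$ and compute that its Picard number is exactly $37$.
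\end{abstract}

\maketitle

\section{Introduction}

By the work of Persson \cite{Persson}, there are double planes of general type whose Picard number $\rho$ reaches the Lefschetz bound $h^{1,1}$. Their branch curves have many singular points, and most of the algebraic classes come from the resolution. As Beauville points out in \cite[Section 6.4]{Beauville}, it is unknown whether the bound can be reached when the branch curve is \emph{smooth}, of even degree at least $8$. The same question is open for smooth quintic surfaces, for which Yu and Zhu \cite{YZ} have recently obtained $\rho=43$, the bound being $45$.

We consider the first case, the double cover $S\to\PP^2$ branched along a smooth octic. The covering map is the canonical map of $S$, and the invariants are as follows:

\smallskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K_S^2$ & $e(S)$ & $q$ & $p_g$ & $h^{1,1}$ & $b_2(S)$\\
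\hline
$2$ & $46$ & $0$ & $3$ & $38$ & $44$\\
\hline
\end{tabular}
\end{center}
\smallskip

For the Fermat octic, Shioda's method \cite{Shioda} gives $\rho=32$, and we know of no larger value in the literature. Let us put
\begin{align*}
f&=x^6-5x^4y^2-5x^2y^4+y^6,\\
g&=3x^8+28x^6y^2-14x^4y^4+28x^2y^6+3y^8.
\end{align*}
For $a$ in $B=\{a\in\CC : a^4\neq256\}$, let $S_a\subset\PP(1,1,1,4)$ be the surface
\[
w^2=F_a(x,y,z),\qquad F_a=z^8+az^2f(x,y)+g(x,y).
\]

\begin{thm}\label{thm:main}
For every $a\in B$ the octic $F_a=0$ is smooth. For very general $a$ the surface $S_a$ has Picard number $33$.

The set of $a\in B$ such that $\rho(S_a)\geq37$ is dense in $\CC$. It gives infinitely many pairwise non-isomorphic surfaces.

The surface $w^2=z^8-28z^2f+g$ has Picard number $37$.
\end{thm}

The largest Picard number of a double plane branched along a smooth octic is therefore $37$ or $38$. This falls short of answering the question above by one class: we do not decide whether $38$ occurs.

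For $p_g=1$, there is a classical way to produce surfaces with maximal Picard number, which consists in showing that the period map is open (see \cite[Section 6.2]{Beauville}). We apply that argument to one isotypic component of $H^2(S_a,\QQ)$ under a group of order $48$. This component carries two of the three holomorphic $2$-forms, yet its period domain has dimension one, so that a single condition on $a$ produces four algebraic classes.

\section{The cohomology of $S_a$ as a representation}

The form $f=(x^2+y^2)(x^4-6x^2y^2+y^4)$ vanishes at $x/y=\pm i,\ \pm1\pm\sqrt2$, which are the vertices of a regular octahedron. Its Hessian is $-100g$. Let $\widetilde O\subset SL_2(\CC)$ be the binary octahedral group preserving these six points. It acts on $f$ by its character of order $2$, whose kernel is the binary tetrahedral group $\widetilde T$. The group
\[
G=\widetilde T\cup i\,(\widetilde O\setminus\widetilde T)
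\]
is then the stabilizer of the pair $(f,g)$ in $GL_2(\CC)$. It is the reflection group number $12$ of Shephard and Todd \cite{ST}. It is isomorphic to $GL_2(\FF_3)$, and $\CC[x,y]^G=\CC[f,g]$. It contains the reflection
\[
r:(x,y)\mapsto(x,-y).
\]
We let $G$ act on $S_a$, fixing $z$ and $w$.

Let $h=f_xg_y-f_yg_x$. The form $h^2$ is invariant of degree $24$, so it is a combination of $f^4$ and $g^3$. Comparing the coefficients of $x^{24}$ and $x^{22}y^2$, we get
\begin{equation}\label{eq:syz}
h^2=256\,(g^3-27f^4).
\end{equation}

\begin{prop}\label{prop:smooth}
Over a field of characteristic different from $2$ and $3$, the curve $F_a=0$ is smooth if $a^4\neq256$.
\end{prop}

\begin{proof}
The forms $f$ and $g$ have no common root: we have $g=-64y^8$ when $x^2+y^2=0$, and $g=256x^4y^4$ when $x^4+y^4=6x^2y^2$. At a multiple root of $g$ the form $h$ would vanish, hence also $f$ by \eqref{eq:syz}. So $g$ has simple roots, and there is no singular point on $z=0$.

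At a singular point with $z=1$, the equations $\partial_zF_a=F_a=0$ give $af=-4$ and $g=3$. The two other derivatives give $h=0$, so $f^4=1$ by \eqref{eq:syz}. Thus $a^4=256$.
\end{proof}

Let $U$ be the representation of $G$ on the linear forms in $x,y$, and let $\delta=\det U$. The character $\delta$ has order $2$, so that $U\otimes\delta\simeq U^*\simeq\overline U$. The character of $U$ generates the field
\[
k=\QQ(\sqrt{-2}),
\]
and in particular $U\not\simeq\overline U$. The group $G$ has three irreducible representations on which $-1$ acts non-trivially: $U$, $\overline U$ and a representation $X$ of dimension $4$. An element of order $3$ has traces $-1,-1,1$ on them. It has trace $1$ on $\Sym^3U$ and trace $0$ on $\Sym^5U$. Therefore
\begin{equation}\label{eq:sym}
\Sym^3U\simeq X,\qquad \Sym^5U\oplus(\Sym^5U)^*\simeq U\oplus\overline U\oplus X^{\oplus2}.
\end{equation}

The central idempotents of $\QQ[G]$ give an orthogonal decomposition
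\[
H^2(S_a,\QQ)=W\oplus V\oplus N.
\]
Here $W_\CC$ is the sum of the isotypic components of $U$ and $\overline U$, the space $V_\CC$ is the isotypic component of $\delta$, and $N_\CC$ is the sum of all the others. The three summands are variations of Hodge structure over $B$.

\begin{thm}\label{thm:hodge}
As $G$-modules,
\[
W^{2,0}\simeq\overline U,\qquad W^{1,1}\simeq U\oplus\overline U,\qquad W^{0,2}\simeq U.
\]
The Hodge numbers of $V$ are $(1,1,1)$. The space $N$ has dimension $33$ and is of type $(1,1)$.
\end{thm}

\begin{proof}
Let $R$ be the quotient of $\CC[x,y,z]$ by the partial derivatives of $F_a$. Let $\Omega$ be the contraction of $dx\wedge dy\wedge dz\wedge dw$ with the weighted Euler field. By the theorem of Griffiths and Steenbrink \cite{Steenbrink}, the map
\[
A\longmapsto \operatorname{Res}\frac{A\,\Omega}{(w^2-F_a)^{j+1}}
\]
identifies $R_{8j+1}$ with the primitive part $H_0^{2-j,j}(S_a)$. Since $G$ acts on $\Omega$ by $\delta$, we obtain
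\[
H^{2,0}\simeq R_1\otimes\delta\simeq\overline U\oplus\delta,\qquad
H^{0,2}\simeq U\oplus\delta,\qquad H^{1,1}_0\simeq R_9\otimes\delta.
\]

The class $K_{S_a}$ is invariant, so it lies in $N$. It remains to show that each of $U$, $\overline U$ and the trivial representation occurs exactly once in $R_9$. These multiplicities are constant on the connected set $B$, so we may take $a=0$. Then
\[
R=\CC[z]/(z^7)\otimes M,\qquad M=\CC[x,y]/(g_x,g_y),
\]
and $R_9\simeq M_3\oplus M_4\oplus\dots\oplus M_9$. For $j\leq6$ we have $M_j=\Sym^jU$. The socle $M_{12}$ is spanned by the Hessian of $g$, which is invariant, and so $M_{12-j}\simeq M_j^*$.

The representations $U$ and $\overline U$ occur only in odd degrees, and by \eqref{eq:sym} each of them occurs once in $M_3\oplus M_5\oplus M_7\oplus M_9$. The trivial representation occurs only in even degrees. There is no invariant in $M_4$ or in $M_8\simeq M_4^*$, and the invariants of $M_6$ are the multiples of $f$. Finally $\dim N=44-8-3=33$.
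\end{proof}

\begin{cor}\label{cor:rho}
We have
\[
\rho(S_a)=33+\dim_\QQ(W\cap H^{1,1})+\dim_\QQ(V\cap H^{1,1}).
\]
The second term is $0$ or $4$, and the third one is $0$ or $1$.
\end{cor}

\begin{proof}
The formula is the Lefschetz theorem on $(1,1)$-classes. The complexification of $W\cap H^{1,1}$ is a subrepresentation of $U\oplus\overline U$ with rational character, so it is either $0$ or the whole of it.
\end{proof}

\section{The period map of $W$}

\begin{thm}\label{thm:dense}
The set of $a\in B$ such that $W\cap H^{1,1}$ has dimension $4$ is countable and dense, and it gives infinitely many isomorphism classes of surfaces. The set of $a\in B$ such that $V\cap H^{1,1}\neq0$ is countable.
\end{thm}

\begin{proof}
We trivialize the cohomology over the universal cover $\widetilde B$ of $B$. The isotypic component of $\overline U$ in $W_\CC$ is defined over $k$. Let $P\subset W\otimes k$ be its subspace of $r$-invariant vectors. Since $r$ is a reflection, Theorem \ref{thm:hodge} shows that $\dim_kP=2$, and that
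\[
P^{2,0}=P_\CC\cap H^{2,0}
\]
is a line, spanned by the form corresponding to $y\in R_1$. This line defines a holomorphic map
\[
\wp:\widetilde B\to\PP(P_\CC)\simeq\PP^1.
\]

Let us show that $W\cap H^{1,1}$ has dimension $4$ if and only if $P^{2,0}$ is defined over $k$. If $P^{2,0}$ is defined over $k$, so is the space $W^{2,0}$ spanned by its translates under $G$. The non-trivial automorphism of $k$ is complex conjugation, and it sends $W^{2,0}$ to $W^{0,2}$. Hence $W^{2,0}\oplus W^{0,2}$ is defined over $\QQ$, and so is its orthogonal $W^{1,1}$. Conversely, if $W^{1,1}$ is defined over $\QQ$, then $P^{2,0}=P_\CC\cap(W^{1,1})^\perp$ is defined over $k$.

For a linear form $A$ in $x,y,z$, we have
\[
\frac{\partial}{\partial a}\,\frac{A\,\Omega}{w^2-F_a}=\frac{Az^2f\,\Omega}{(w^2-F_a)^2}.
\]
The derivative $H^{2,0}\to H^{1,1}$ of the Hodge filtration is therefore the multiplication $R_1\to R_9$ by $z^2f$. At $a=0$ the image of $y$ is not zero. Otherwise $yf$ would be a combination of $g_x$ and $g_y$, hence by parity in $y$ a multiple of
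\[
g_y=8y\,(7x^6-7x^4y^2+21x^2y^4+3y^6),
\]
which it is not.

So $\wp$ is not constant. It is an open map with discrete fibres. Since $\PP^1(k)$ is countable and dense in $\PP^1(\CC)$, its inverse image is countable and dense in $\widetilde B$. Moreover the morphism from the curve $B$ to the moduli space of surfaces is not constant, so it has finite fibres. This proves the first assertion.

At $a=0$ the image $z^3f$ of $z$ is not zero either, so the line $V^{2,0}$ is not constant. A non-zero rational class $e\in V\cap H^{1,1}$ has $e^2<0$. If it stayed of type $(1,1)$ on all of $\widetilde B$, then $V^{2,0}$ would be one of the two isotropic lines of $e^\perp\subset V_\CC$, and so it would be constant. Thus each non-zero class of $V$ is of type $(1,1)$ only on a discrete set, which proves the second assertion.
\end{proof}

Together with Proposition \ref{prop:smooth} and Corollary \ref{cor:rho}, this gives the first two parts of Theorem \ref{thm:main}.

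\section{Computation of the Picard number of $S_{-28}$}

In this section we write $S=S_{-28}$.

\begin{thm}
The surface $S$ has Picard number $37$.
\end{thm}

The lower bound comes from a line which is everywhere tangent to the branch curve. For the upper bound we reduce modulo several primes, as in \cite{vanLuijk}. We use the fact, familiar from singular K3 surfaces \cite{Livne}, that a transcendental space of rank $2$ over $\QQ$ is supersingular at the primes which are inert in some imaginary quadratic field.

\begin{proof}
\emph{The space $W$ contains a non-zero algebraic class.} We have the identity
\[
F_{-28}(x,y,2x)=256x^8-112x^2f+g=3\,(y^4-14x^2y^2-7x^4)^2.
\]
So $S$ contains the smooth rational curve
\[
z=2x,\qquad w=\sqrt3\,(y^4-14x^2y^2-7x^4).
\]
Its class $\ell$ satisfies $K_S\ell=1$ and $\ell^2=-3$, and it is invariant under $r$. As $r$ acts on $V$ by $-1$, the component of $\ell$ in $V$ is zero.

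Suppose that its component in $W$ is zero too. Then $\ell\in N$. By parallel transport along a path in $B$, we get an $r$-invariant integral class $\ell_0\in N$ on $S_0$, which is the class of a divisor. Writing $K$ for the canonical class of $S_0$, Riemann--Roch gives
\[
h^0(\ell_0)+h^0(K-\ell_0)\geq4+\tfrac12(-3-1)=2.
\]
Both $\ell_0$ and $K-\ell_0$ are $r$-invariant, have square $-3$ and have degree $1$ on the ample class $K$. One of them is thus the class of an irreducible curve. This curve is $r$-invariant because its square is negative. It maps birationally onto an $r$-invariant line of $\PP^2$, on which $F_0=z^8+g$ must be a square.

The $r$-invariant lines are $y=0$, $x=0$ and $z=cx$ for $c\in\CC$. On the first two, $F_0$ restricts to $z^8+3x^8$ and $z^8+3y^8$, which are not squares. On $z=cx$ it restricts to
\[
3y^8+28x^2y^6-14x^4y^4+28x^6y^2+(3+c^8)x^8.
\]
If this form is a square, it equals $3(y^4+\alpha x^2y^2+\beta x^4)^2$. Then $6\alpha=6\alpha\beta=28$, so $\alpha=14/3$ and $\beta=1$, which contradicts $3\alpha^2+6\beta=-14$.

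Hence the component of $\ell$ in $W$ is not zero, and $\rho(S)\geq37$ by Corollary \ref{cor:rho}.

\smallskip
\emph{The space $V$ contains no non-zero algebraic class.} Suppose that it contains one, and let $T\subset V$ be its orthogonal. Then $T$ has rank $2$ and $T_\CC=V^{2,0}\oplus V^{0,2}$.

The group $\operatorname{Gal}(\overline\QQ/\QQ)$ preserves $G$, the character $\delta$ and the algebraic classes. So it acts on $V\otimes\QQ_2(1)$ and on $T\otimes\QQ_2(1)$, by isometries. Let $\varepsilon$ be the determinant of the second action. Complex conjugation exchanges $V^{2,0}$ and $V^{0,2}$, so it has determinant $-1$. Thus $\varepsilon$ is the character of an imaginary quadratic field $\QQ(\sqrt{-D})$, with $D$ square-free. Since $28^4-256=2^{13}\cdot3\cdot5^2$, Proposition \ref{prop:smooth} shows that $S$ has good reduction at all primes $p>5$. Therefore $D$ divides $30$. In each of the eight cases, one of the primes $11,13,17,19$ is inert:

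\smallskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$D$ & $1,3,5,15$ & $2,6$ & $10$ & $30$\\
\hline
$p$ & $11$ & $13$ & $17$ & $19$\\
\hline
\end{tabular}
\end{center}
\smallskip

Let $p$ be that prime, and let $\overline S$ be the reduction of $S$ over $\overline\FF_p$, with its action of $G$. An isometry of a plane with determinant $-1$ has eigenvalues $1$ and $-1$. So the three eigenvalues of Frobenius on $V\otimes\QQ_2$ are of the form $\pm p$.

By Katz and Messing \cite[Theorem 2]{KM}, the characteristic polynomial of Frobenius on the image of an algebraic projector is the same in \'etale and in crystalline cohomology. We apply this over a finite field on which the elements of $G$ are defined. It shows that the $\delta$-part of $H^2_{\rm cris}(\overline S)$ has only the slope $1$.

It follows that Frobenius is zero on the line $H^2(\overline S,\OO)^\delta$. Otherwise, since $H^1(\overline S,\OO)=0$, the $\delta$-part of the second Witt vector cohomology group would be free of rank one with bijective Frobenius, and would contribute a slope $0$ (see \cite[II.3]{Illusie}). By duality, the Cartier operator kills the generator of $H^0(\overline S,K_{\overline S})^\delta$, which in the chart $z=1$ is
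\[
\omega=\frac{dx\wedge dy}{w}.
\]

Let us compute that operator, with $a=-28$. We put $u=f$, $v=g$, $n=(p-1)/2$ and
\[
\Delta=(1+au+v)(v^3-27u^4).
\]
By \eqref{eq:syz} we have $(hw)^2=256\Delta$, so that
\[
\omega=\frac{du\wedge dv}{hw}=(hw)^{-p}\,(256\Delta)^n\,du\wedge dv.
\]
The functions $u,v$ form a separating transcendence basis of the function field. Hence, if the Cartier operator kills $\omega$, the coefficient of $(uv)^{p-1}$ in $\Delta^n$ is zero modulo $p$. This coefficient is
\[
\sum_{n/3\leq j\leq n/2}(-27)^j\binom nj\frac{n!}{j!\,(2n-4j)!\,(3j-n)!}\;a^{2n-4j}.
\]
The sum has at most two terms. Up to a factor prime to $p$, it is given by the following table:

\smallskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $11$ & $13$ & $17$ & $19$\\
\hline
coefficient & $a^2$ & $a^4-48$ & $16a^4-135$ & $a^2(2a^4-1215)$\\
\hline
value modulo $p$ & $3$ & $7$ & $14$ & $8$\\
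\hline
\end{tabular}
\end{center}
\smallskip

None of these values is zero, which is a contradiction. So $V\cap H^{1,1}=0$ and $\rho(S)=37$.
\end{proof}

\begin{rem}
By Corollary \ref{cor:rho}, a member of the pencil has maximal Picard number exactly when $a$ belongs to both countable sets of Theorem \ref{thm:dense}. We know no such value of $a$. The parameter $a=-28$ lies in the first set and not in the second.
\end{rem}

\end{document}
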